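\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Sticking and the singular limit in the Kuramoto model]{A short proof of well-posedness, sticking and the singular limit for the Kuramoto model with singular couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park, Poyato and Soler constructed Filippov solutions of a Kuramoto model with singular Hebbian weights, determined which clusters stick together, and recovered the solutions as limits of regular systems. We give a short and self-contained proof of these results that treats the subcritical, critical and supercritical regimes at once. Sticking follows from one formula for the diameter of a cluster, and the singular limit from an average over short time intervals. No existence theory for differential inclusions, measurable selection or Farkas alternative is needed. The proof also gives forward uniqueness, convergence of the whole regularized family and finite-time synchronization in the supercritical regime, which their work left open.
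\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators tend to adjust their rhythms to one another, and the model of Kuramoto \cite{Ku} is the standard setting for studying this effect. In a neural network the couplings also adapt: by Hebb's rule \cite{He}, the link between two cells strengthens when they fire together. Park, Poyato and Soler \cite{PPS} built this rule into the Kuramoto model. For fast learning, and after a scaling, their system is
\begin{equation}\label{reg}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^Nh_\varepsilon(\theta_j-\theta_i),\qquad h_\varepsilon(r):=\frac{\sin r}{(\varepsilon^2+|r|_o^2)^\alpha},
\end{equation}
for $i=1,\dots,N$. Here $\Omega_i\in\R$ are the natural frequencies, $K>0$, $\alpha\in(0,1)$, and $|r|_o:=\dist(r,2\pi\Z)$. A positive constant in front of $|r|_o^2$ can be absorbed into $K$ and $\varepsilon$. Setting $\varepsilon=0$ gives the singular system
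\begin{equation}\label{sing}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^Nh(\theta_j-\theta_i),\qquad h(r):=\frac{\sin r}{|r|_o^{2\alpha}}.
\end{equation}
At the origin, $h$ is H\"older continuous for $\alpha<\frac12$, has a jump for $\alpha=\frac12$, and is unbounded for $\alpha>\frac12$. These are the \emph{subcritical}, \emph{critical} and \emph{supercritical} regimes. Solutions are understood in the sense of Filippov \cite{F}.

The main result of \cite{PPS} has three parts. (We use the numbering of the arXiv version of September 2018.) First, \eqref{sing} has global solutions, and they are unique forward in time if $\alpha\le\frac12$ (Theorems 3.1, 3.3 and 3.5). Second, explicit conditions on the natural frequencies decide whether a cluster sticks together (Theorems 3.2 and 3.4, Corollary 3.1). Third, limits of solutions of \eqref{reg} solve \eqref{sing} (Theorems 4.1, 4.3 and 4.4). Each regime has its own proof there. Later work has dealt with infinitely many oscillators: Poyato \cite{Po} studied the kinetic equation, Peszek and Poyato \cite{PP} its gradient-flow structure for weakly singular kernels, and Chen, Ha, Wang and Zhidkova \cite{CHWZ} a subcritical continuum model.

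We prove all three parts, for all $\alpha\in(0,1)$, in Theorem \ref{main} below. For $\alpha>\frac12$ the statement is stronger than the original one. In \cite{PPS} one sticky solution is constructed, and it is left open for general $N$ whether other solutions exist and whether the singular limit is the sticky one (Remarks 3.6 and 5.3). We show that there is only one solution. To our knowledge this is new. We also recover the regularity of the subcritical frequencies, and we obtain finite-time phase synchronization in every regime. The results of \cite[Section 5]{PPS} on phase-locked states are a separate matter and are not revisited.

The proof rests on two observations. The first is that the oscillators at the top of a cluster have the same velocity at almost every time. Averaging their equations cancels the undetermined forces between them, and the sticking condition is exactly what makes the resulting formula a Gr\"onwall inequality for the diameter. The second is that near a given configuration, and for small $\varepsilon$, the regular vector fields stay close to one fixed convex set. Difference quotients then stay close to that set too, and this identifies the limit. Neither argument has to follow the changes of the cluster structure in time.

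Several ingredients are borrowed. The sticking conditions, the formula for the Filippov map and the energy estimate are due to \cite{PPS}. Uniqueness from a one-sided Lipschitz condition and averaging in convex neighborhoods are classical devices \cite{AC,F}. Diameter estimates are a standard tool for the Kuramoto model \cite{HHK}. We prove everything that we use, apart from textbook real analysis.

Section \ref{s2} describes the Filippov map and states the main theorem. Section \ref{s3} proves sticking and uniqueness. Section \ref{s4} proves the singular limit, and with it existence, and compares the argument with the original one. Section \ref{s5} is devoted to synchronization.

\section{Preliminaries}\label{s2}

\subsection{Basic properties of the kernel}
We put $h:=0$ on $2\pi\Z$ and $h_0:=h$. We write $\Theta=(\theta_1,\dots,\theta_N)$ and $\Omega=(\Omega_1,\dots,\Omega_N)$. The right-hand sides of \eqref{reg} and \eqref{sing} are denoted by $H^\varepsilon(\Theta)$ and $H(\Theta)=H^0(\Theta)$. The three regimes are distinguished by the number
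\[
b:=\lim_{r\searrow0}h(r)=\begin{cases}0,&\alpha<\frac12,\\ 1,&\alpha=\frac12,\\ +\infty,&\alpha>\frac12.\end{cases}
\]
We fill in the jumps of $h$ by setting
\[
\hat h(r):=\begin{cases}\{h(r)\},&r\notin2\pi\Z,\\ \{y\in\R:\ |y|\le b\},&r\in2\pi\Z.\end{cases}
\]
Each $\hat h(r)$ is a closed interval, $\hat h(-r)=-\hat h(r)$, and $\sup\hat h(r)$ is the limit of $h$ at $r$ from the right.

\begin{lemma}\label{kernel}
Let $r^*\in\R$.
\begin{enumerate}[(i)]
\item We have $\dist(h_\varepsilon(r),\hat h(r^*))\to0$ as $(\varepsilon,r)\to(0,r^*)$ with $\varepsilon\ge0$.
\item If $\alpha\le\frac12$ or $r^*\notin2\pi\Z$, there are $L\ge0$ and a neighborhood $U$ of $r^*$ such that
\[
y-y'\le L(r'-r)\quad\text{for all }r<r'\text{ in }U,\ y\in\hat h(r),\ y'\in\hat h(r').
\]
\item For every finite $\beta\in[0,b]$ there is $L\ge0$ such that $\beta-h(r)\le Lr$ for all small $r>0$.
\end{enumerate}
\end{lemma}

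\begin{proof}
For $r\notin2\pi\Z$, the function $h_\varepsilon(r)$ is continuous in $(\varepsilon,r)$ and $h$ is locally Lipschitz. So it suffices to prove (i) and (ii) at $r^*=0$. There (i) follows from $|h_\varepsilon|\le|h|$ and the definition of $b$.

If $\alpha<\frac12$, then $h$ is continuous and $h'(r)=|r|^{-2\alpha}(\cos r-2\alpha\frac{\sin r}r)>0$ for small $r\ne0$. If $\alpha=\frac12$, then near $0$ the map $\hat h$ is the sum of the monotone set-valued sign and the Lipschitz function $\sgn(r)(\frac{\sin r}r-1)$. This gives (ii).

For $\alpha\le\frac12$, (iii) is the case $r=0$, $y=\beta$ of (ii). For $\alpha>\frac12$ it holds with $L=0$, because $b=+\infty$.
\end{proof}

\subsection{The Filippov set-valued map}
A \emph{Filippov solution} of \eqref{sing} on $[0,T)$ is a locally absolutely continuous curve with $\dot\Theta\in\mathcal H(\Theta)$ almost everywhere, where
\[
\mathcal H(\Theta):=\bigcap_{\delta>0}\ \bigcap_{|\mathcal N|=0}\overline{\co}\,H\big(B_\delta(\Theta)\setminus\mathcal N\big).
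\]
Let $P(\Theta)$ be the set of all $\omega\in\R^N$ of the form
\begin{equation}\label{P}
\omega_i=\Omega_i+\frac KN\sum_{j=1}^Ny_{ij},\qquad y_{ij}=-y_{ji}\in\hat h(\theta_j-\theta_i).
\end{equation}
This set is a compact polytope if $b$ is finite, and an affine subspace otherwise. In both cases it is closed and convex, and so is $P_\eta(\Theta):=\{\omega:\dist(\omega,P(\Theta))\le\eta\}$. Applying Lemma \ref{kernel}(i) to each pair $i<j$, we find that for all $\Theta^*\in\R^N$ and $\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{usc}
H^\varepsilon(\Theta)\in P_\eta(\Theta^*)\quad\text{whenever }|\Theta-\Theta^*|<\delta\text{ and }0\le\varepsilon<\delta.
\end{equation}
We shall also use that, for $\xi\in\R^N$ and any skew-symmetric matrix $(a_{ij})$,
\begin{equation}\label{skew}
\sum_{i,j}\xi_ia_{ij}=\sum_{(i,j):\ \xi_i>\xi_j}(\xi_i-\xi_j)\,a_{ij}.
\end{equation}

The next formula is stated in \cite[Propositions 3.2 and 3.4]{PPS}.

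\begin{proposition}\label{map}
We have $\mathcal H(\Theta^*)=P(\Theta^*)$ for every $\Theta^*\in\R^N$.
\end{proposition}

\begin{proof}
By \eqref{usc} with $\varepsilon=0$, we have $\mathcal H(\Theta^*)\subseteq P_\eta(\Theta^*)$ for all $\eta>0$. Hence $\mathcal H(\Theta^*)\subseteq P(\Theta^*)$.

Conversely, let $\omega\in P(\Theta^*)$ be given by a matrix $(y_{ij})$. Fix a null set $\mathcal N$ and $\xi\in\R^N$. The cone $\{u:\ u_i>u_j\text{ whenever }\xi_i>\xi_j\}$ is open and nonempty. It therefore contains a sequence $u^k\to0$ with $\Theta^k:=\Theta^*-u^k\notin\mathcal N$. If $\xi_i>\xi_j$, then $\theta_j^k-\theta_i^k$ tends to $\theta_j^*-\theta_i^*$ from the right, so
\[
h(\theta^k_j-\theta^k_i)\to\sup\hat h(\theta_j^*-\theta_i^*)\ge y_{ij}.
\]
By \eqref{skew}, $\liminf_k\xi\cdot(H(\Theta^k)-\omega)\ge0$. Thus, for any $\delta>0$, no hyperplane strictly separates $\omega$ from $H(B_\delta(\Theta^*)\setminus\mathcal N)$. Hence $\omega$ lies in the closed convex hull of this set.
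\end{proof}

For $\alpha<\frac12$ it follows that $\mathcal H=\{H\}$ with $H$ continuous, so Filippov solutions are the same as classical $C^1$ solutions. Below we use \eqref{P} only at fixed times, so the measurability of $y_{ij}$ in time plays no role.

\subsection{Clusters and the main theorem}
Oscillators $i$ and $j$ \emph{collide} at time $t$ if $\theta_i(t)-\theta_j(t)\in2\pi\Z$. The classes of this equivalence relation are the \emph{clusters} at time $t$. A set of oscillators \emph{sticks} at $t_0$ if its members collide with one another at all times $t\ge t_0$. Their phase differences are then constant, by continuity. For a nonempty set $I$ of indices we write
\[
\Omega_I:=\frac1{\#I}\sum_{i\in I}\Omega_i.
\]

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $\Theta_0\in\R^N$.
\begin{enumerate}
\item \emph{(Well-posedness)} System \eqref{sing} has a Filippov solution $\Theta$ on $[0,\infty)$ with $\Theta(0)=\Theta_0$. Every Filippov solution on an interval $[0,T)$ with this datum is a restriction of $\Theta$. Moreover, $\Theta\in H^1(0,T)$ for all finite $T$. If $\alpha\le\frac12$, then $\Theta$ is Lipschitz. If $\alpha<\frac12$, it is classical and $\dot\Theta\in C^{0,1-2\alpha}([0,\infty))$.

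\item \emph{(Sticking)} For a cluster $E$ at time $t_0$, the following are equivalent:
\begin{enumerate}[(a)]
\item $E$ sticks at $t_0$;
\item there is a real skew-symmetric matrix $(z_{ij})_{i,j\in E}$ with $|z_{ij}|\le b$ and $\Omega_i-\Omega_E=\frac KN\sum_{j\in E}z_{ij}$ for all $i\in E$;
\item for every nonempty $I\subsetneq E$,
\begin{equation}\label{cut}
|\Omega_I-\Omega_E|\le\frac KN\,b\,\#(E\setminus I).
\end{equation}
\end{enumerate}
In particular, every cluster sticks if $\alpha>\frac12$. If $\alpha<\frac12$, any two colliding oscillators $i,j$ stick if and only if $\Omega_i=\Omega_j$.

\item \emph{(Singular limit)} Let $\Theta^\varepsilon$ solve \eqref{reg} with $\Theta^\varepsilon(0)=\Theta_0$, and let $T$ be finite. As $\varepsilon\to0$, we have $\Theta^\varepsilon\to\Theta$ uniformly on $[0,T]$ and weakly in $H^1(0,T)$. The convergence is weak-$*$ in $W^{1,\infty}(0,T)$ if $\alpha=\frac12$, and strong in $C^1([0,T])$ if $\alpha<\frac12$.
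\end{enumerate}
\end{theorem}

The equations in (b) are equivalent to $\Omega_i-\Omega_j=\frac KN\sum_{l\in E}(z_{il}-z_{jl})$ for all $i,j\in E$. This is the matrix condition of \cite[Theorem 3.4]{PPS}.

\section{Sticking and uniqueness for the singular interaction}\label{s3}

In this section $\Theta$ is an arbitrary Filippov solution on an interval $[0,T)$.

\subsection{The diameter of a group of oscillators}
For a nonempty set $E$ of indices, consider the locally absolutely continuous functions
\[
\theta_M:=\max_{i\in E}\theta_i,\qquad\theta_m:=\min_{i\in E}\theta_i,\qquad D:=\theta_M-\theta_m.
\]
Let $I=I(t)$ and $J=J(t)$ be the subsets of $E$ on which the maximum and the minimum are attained.

\begin{lemma}\label{diam}
At almost every time with $D=0$ we have $\dot D=0$. At almost every time with $0<D<2\pi$ we have
\begin{equation}\label{D}
\dot D=\Omega_I-\Omega_J-\frac KN\sum_{l\in E\setminus I}h(\theta_M-\theta_l)-\frac KN\sum_{l\in E\setminus J}h(\theta_l-\theta_m)+\frac KN\sum_{l\notin E}(y^M_l-y^m_l)
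\end{equation}
for some $y_l^M\in\hat h(\theta_l-\theta_M)$ and $y_l^m\in\hat h(\theta_l-\theta_m)$.
\end{lemma}

\begin{proof}
Fix $t>0$ at which $\Theta$, $\theta_M$ and $\theta_m$ are differentiable and $\dot\Theta$ has the form \eqref{P}. A nonnegative function that vanishes at $t$ and is differentiable there has zero derivative. This proves the first claim. It also shows that $\dot\theta_M=\dot\theta_i$ for every $i\in I$.

Now let $0<D<2\pi$ and average \eqref{P} over $i\in I$. The terms $y_{il}$ with $l\in I$ cancel. For $l\in E\setminus I$ we have $y_{il}=-h(\theta_M-\theta_l)$. For $l\notin E$, the mean $y_l^M$ of the $y_{il}$ lies in the interval $\hat h(\theta_l-\theta_M)$. Therefore
\[
\dot\theta_M=\Omega_I-\frac KN\sum_{l\in E\setminus I}h(\theta_M-\theta_l)+\frac KN\sum_{l\notin E}y_l^M.
\]
Subtracting the corresponding formula for $\dot\theta_m$ gives \eqref{D}.
\end{proof}

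\subsection{Sticking of clusters}
In the next result, $E$ need not be a whole cluster.

\begin{proposition}\label{stick}
Suppose that the members of $E$ collide with one another at time $t_0$, and that \eqref{cut} holds for all nonempty $I\subsetneq E$. Then $E$ sticks at $t_0$.
\end{proposition}

\begin{proof}
The times at which all members of $E$ collide form a closed set. So it is enough to show that if this set contains a time $t_0$, then it contains some interval $[t_0,t_0+\delta]$.

If $\alpha>\frac12$, condition \eqref{cut} is void, and we enlarge $E$ to the whole cluster at $t_0$. After adding multiples of $2\pi$ to the phases, we may assume that $D(t_0)=0$. In every regime, Lemma \ref{kernel}(ii) now applies at $r^*=\theta_l(t_0)-\theta_M(t_0)$ for each $l\notin E$.

Choose a finite $\beta\in[0,b]$ such that \eqref{cut} holds with $\beta$ in place of $b$. At a time with $D>0$, the sets $I$ and $J$ are proper subsets of $E$, and hence
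\[
\Omega_I-\Omega_J\le\frac KN\,\beta\,\#(E\setminus I)+\frac KN\,\beta\,\#(E\setminus J).
\]
Inserting this into \eqref{D}, we get
\[
\dot D\le\frac KN\bigg[\sum_{l\in E\setminus I}\big(\beta-h(\theta_M-\theta_l)\big)+\sum_{l\in E\setminus J}\big(\beta-h(\theta_l-\theta_m)\big)+\sum_{l\notin E}(y_l^M-y_l^m)\bigg].
\]
There are at most $2N$ summands. By Lemma \ref{kernel}(ii) and (iii), there are $L$ and $\delta>0$ such that each of them is at most $LD$ on $[t_0,t_0+\delta]$. Thus $\dot D\le2KLD$ almost everywhere on this interval, including where $D=0$. Gr\"onwall's lemma gives $D\equiv0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Assume (a). Take a time shortly after $t_0$ at which $E$ is still a whole cluster and $\dot\Theta$ has the form \eqref{P}. Neither $\dot\theta_i$ nor $y_{il}=h(\theta_l-\theta_i)$, for $l\notin E$, depends on $i\in E$. So $\Omega_i+\frac KN\sum_{j\in E}y_{ij}$ does not depend on $i\in E$ either, and it equals its mean $\Omega_E$. This is (b) with $z_{ij}=-y_{ij}$.

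Summing (b) over $i\in I$ gives
\[
\#I\,(\Omega_I-\Omega_E)=\frac KN\sum_{i\in I}\sum_{j\in E\setminus I}z_{ij},
\]
which implies (c). Proposition \ref{stick} shows that (c) implies (a).

Finally, let $\alpha<\frac12$ and let $i,j$ collide. If $\Omega_i=\Omega_j$, they stick by Proposition \ref{stick} with $E=\{i,j\}$. Otherwise \eqref{sing} gives $\dot\theta_i-\dot\theta_j=\Omega_i-\Omega_j\ne0$ at the collision, and they separate.
\end{proof}

\subsection{Forward uniqueness}
Lemma \ref{kernel}(ii) fails only for colliding pairs in the supercritical regime. Those pairs stick, so they will drop out of the usual estimate.

\begin{proposition}\label{unique}
Two Filippov solutions $\Theta,\widetilde\Theta$ on $[0,T)$ with the same initial datum coincide.
\end{proposition}

\begin{proof}
Let $u:=\Theta-\widetilde\Theta$. As before, it suffices to show that if $u(t_0)=0$, then $u$ vanishes on some interval $[t_0,t_0+\delta]$. By \eqref{P} and \eqref{skew}, almost everywhere
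\[
\frac12\frac d{dt}|u|^2=\frac KN\sum_{(i,j):\ u_i>u_j}(u_i-u_j)(y_{ij}-\tilde y_{ij}),
\]
with $y_{ij}\in\hat h(\theta_j-\theta_i)$ and $\tilde y_{ij}\in\hat h(\tilde\theta_j-\tilde\theta_i)$.

If $\alpha>\frac12$ and $i,j$ collide at $t_0$, they stick in both solutions by Proposition \ref{stick}. Then $u_i=u_j$ for $t\ge t_0$, and the pair does not occur in the sum. For every other pair, Lemma \ref{kernel}(ii) applies at $r^*=\theta_j(t_0)-\theta_i(t_0)$. Since $(\tilde\theta_j-\tilde\theta_i)-(\theta_j-\theta_i)=u_i-u_j$, it gives $y_{ij}-\tilde y_{ij}\le L(u_i-u_j)$ for the terms of the sum when $t$ is close to $t_0$. Hence, almost everywhere on some interval $[t_0,t_0+\delta]$,
\[
\frac12\frac d{dt}|u|^2\le\frac{KL}N\sum_{i<j}(u_i-u_j)^2\le KL|u|^2.
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Limit towards singular weights}\label{s4}

\subsection{Compactness and identification of the limit}
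For $\varepsilon>0$ the field $H^\varepsilon$ is globally Lipschitz, so $\Theta^\varepsilon$ is a global $C^1$ curve. Put $w:=\int_0^\pi h(r)\,dr$, which is finite because $\alpha<1$. The following is the energy estimate of \cite[Lemma 4.3]{PPS}.

\begin{lemma}\label{energy}
For all $\varepsilon,T>0$ we have $\int_0^T|\dot\Theta^\varepsilon|^2\,dt\le|\Omega|^2T+KNw$.
\end{lemma}

\begin{proof}
The function $W_\varepsilon(r):=\int_0^rh_\varepsilon$ is even and $2\pi$-periodic, with values in $[0,w]$. Hence $V_\varepsilon(\Theta):=\frac K{2N}\sum_{i,j}W_\varepsilon(\theta_j-\theta_i)$ takes values in $[0,KNw/2]$, and $H^\varepsilon=\Omega-\nabla V_\varepsilon$. It remains to integrate
\[
|\dot\Theta^\varepsilon|^2+\frac d{dt}V_\varepsilon(\Theta^\varepsilon)=\Omega\cdot\dot\Theta^\varepsilon\le\frac12|\Omega|^2+\frac12|\dot\Theta^\varepsilon|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{limit}
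Every sequence $\varepsilon_k\searrow0$ has a subsequence along which $\Theta^{\varepsilon_k}$ converges locally uniformly on $[0,\infty)$ to a Filippov solution of \eqref{sing}. The limit lies in $H^1(0,T)$ for all finite $T$.
\end{proposition}

\begin{proof}
By Lemma \ref{energy} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a curve $\Theta$ that lies in every $H^1(0,T)$.

Fix a time $t$ at which $\Theta$ is differentiable, and fix $\eta>0$. Take $\delta$ from \eqref{usc} with $\Theta^*=\Theta(t)$. Let $s>0$ be so small that $|\Theta(\tau)-\Theta(t)|<\delta/2$ for $\tau\in[t,t+s]$. For large $k$, \eqref{usc} shows that $\dot\Theta^{\varepsilon_k}(\tau)\in P_\eta(\Theta(t))$ for all such $\tau$. This set is closed and convex, so
\[
\frac{\Theta^{\varepsilon_k}(t+s)-\Theta^{\varepsilon_k}(t)}s=\frac1s\int_t^{t+s}\dot\Theta^{\varepsilon_k}(\tau)\,d\tau\in P_\eta(\Theta(t)).
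\]
Letting $k\to\infty$, then $s\to0$, and then $\eta\to0$, we obtain $\dot\Theta(t)\in P(\Theta(t))=\mathcal H(\Theta(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (3)]
Proposition \ref{limit} gives existence and Proposition \ref{unique} gives uniqueness. All subsequential limits therefore agree, and the whole family $\Theta^\varepsilon$ converges locally uniformly to $\Theta$. Weak convergence in $H^1(0,T)$ follows from Lemma \ref{energy}.

If $\alpha\le\frac12$, then $|h_\varepsilon|\le1$, so $|\dot\theta_i^\varepsilon|\le|\Omega_i|+K$. This gives the Lipschitz bound and the weak-$*$ convergence.

If $\alpha<\frac12$, then $h_\varepsilon\to h$ uniformly, by Lemma \ref{kernel}(i) and periodicity. Hence $\dot\Theta^\varepsilon=H^\varepsilon(\Theta^\varepsilon)\to H(\Theta)=\dot\Theta$ uniformly on $[0,T]$. Moreover, for $\varepsilon\ge0$ and $0<|r|\le\pi$,
\begin{equation}\label{der}
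|h_\varepsilon'(r)|=\frac1{(\varepsilon^2+r^2)^\alpha}\Big|\cos r-\frac{2\alpha\,r\sin r}{\varepsilon^2+r^2}\Big|\le\frac2{|r|^{2\alpha}}.
\end{equation}
So the kernels $h_\varepsilon$, $\varepsilon\ge0$, are bounded in $C^{0,1-2\alpha}(\R)$. Composing with the uniformly Lipschitz phases, we see that $\dot\Theta^\varepsilon$ and $\dot\Theta$ are bounded in $C^{0,1-2\alpha}([0,\infty))$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
For $\alpha>\frac12$, the theorem contains the continuation result \cite[Lemma 3.7 and Theorem 3.5]{PPS}. A collision-free classical solution with finite maximal time $t^*$ is a restriction of $\Theta$. Its derivative is therefore in $L^2(0,t^*)$, and it tends to $\Theta(t^*)$, which is a collision state by maximality. Afterwards clusters can only merge, and this happens at most $N-1$ times. Between mergers, averaging \eqref{P} over a cluster $E$ shows that its phase $\vartheta_E$ solves
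\[
\dot\vartheta_E=\Omega_E+\frac KN\sum_{F\ne E}\#F\;h(\vartheta_F-\vartheta_E),
\]
where $F$ runs over the other clusters.
\end{remark}

\subsection{Frequencies in the subcritical case}
The theorem also yields the complement \cite[Theorem 4.2 and Remark 4.1]{PPS}. Let $\alpha<\frac12$, and write $r_{ij}:=\theta_j-\theta_i$ and $r_{ij}^\varepsilon:=\theta_j^\varepsilon-\theta_i^\varepsilon$. A pair with equal natural frequencies sticks at its first collision. Any other pair has $\dot r_{ij}=\Omega_j-\Omega_i\ne0$ at each collision, so its collision times are isolated. Hence the times at which a pair collides without having stuck earlier form a locally finite set. The next result applies from time $0$, and from each of these times, up to any $\tau$ before the following one.

\begin{proposition}
Let $\alpha<\frac12$ and $1\le p<\frac1{2\alpha}$. Let $S$ be the set of pairs that stick at $t_0$, and suppose that no other pair collides in $(t_0,\tau]$. Then, as $\varepsilon\to0$:
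\begin{enumerate}
\item if $(i,j)\in S$, then $\frac d{dt}h_\varepsilon(r^\varepsilon_{ij})\to0$ in $W^{-1,\infty}(t_0,\tau)$;
\item if $(i,j)\notin S$, then $h'_\varepsilon(r^\varepsilon_{ij})\to h'(r_{ij})$ in $L^p(t_0,\tau)$, and the convergence is uniform if $i,j$ do not collide at $t_0$.
\end{enumerate}
Consequently, $\dot\Theta\in W^{1,p}(t_0,\tau)$ and
\[
\ddot\theta_i=\frac KN\sum_{j:\ (i,j)\notin S}h'(\theta_j-\theta_i)(\dot\theta_j-\dot\theta_i).
\]
\end{proposition}

\begin{proof}
For $(i,j)\in S$ we have $h_\varepsilon(r_{ij}^\varepsilon)\to h(r_{ij})=0$ uniformly, which is (1). For $(i,j)\notin S$, the convergence in (2) is uniform on compact intervals where the pair does not collide.

Suppose that such a pair collides at $t_0$. Then $\dot r_{ij}(t_0)\ne0$. By the $C^1$ convergence, $|\dot r^\varepsilon_{ij}|\ge c>0$ on some interval $[t_0,t_1]$ for all small $\varepsilon$. Fix $q\in(p,\frac1{2\alpha})$. The change of variable $r=r_{ij}^\varepsilon(t)$ and \eqref{der} bound $h_\varepsilon'(r_{ij}^\varepsilon)$ in $L^q(t_0,t_1)$, uniformly in $\varepsilon$. Together with locally uniform convergence on $(t_0,\tau]$, this gives convergence in $L^p$.

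The last assertion follows by differentiating \eqref{reg} and passing to the limit in distributions.
\end{proof}

\subsection{Comparison with the original proof}
In \cite{PPS}, existence comes from Peano's theorem, from the theory of differential inclusions, or from a continuation through collisions, depending on the regime. Here it is a by-product of the singular limit.

For $\alpha\ge\frac12$, that limit is identified in \cite{PPS} by writing $\mathcal H$ as an intersection of hyperplanes or half-spaces. The coefficients depend on the clusters at time $t$, so Castaing representations, and for $\alpha>\frac12$ an integrability estimate, are needed before weak limits can be taken. Proposition \ref{limit} freezes $t$ first and needs none of this.

The sticking criterion is obtained in \cite{PPS} from uniqueness, a reduced system and the Farkas alternative. Here it comes from \eqref{D} and precedes uniqueness. This reversal is what makes the supercritical regime accessible. The equivalence of (b) and (c) is also a case of Gale's theorem on flows in networks \cite{G}, but our proof obtains it from the dynamics.

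\section{Synchronization of the singular system}\label{s5}

We now use Lemma \ref{diam} with $E=\{1,\dots,N\}$. Write $D_0:=D(0)$ and $D_\Omega:=\max_i\Omega_i-\min_i\Omega_i$.

\begin{theorem}\label{sync}
Let $\alpha\in(0,1)$ and $0<D_0<\pi$. Assume either that $D_\Omega=0$, or that $\alpha\ge\frac12$ and $Kh(D_0)>D_\Omega$. Then $D(t)=0$ for all
\[
t\ge T_c:=\int_0^{D_0}\frac{dr}{Kh(r)-D_\Omega},
\]
and $T_c$ is finite. If $D_\Omega=0$, then $T_c\le D_0/(2\alpha Kh(D_0))$.
\end{theorem}

\begin{proof}
Since $h(r)/r$ decreases on $(0,\pi)$, we have $h(r)\ge r\,h(D)/D$ for $0\le r\le D$ whenever $0<D<\pi$. Thus $h(\theta_M-\theta_l)+h(\theta_l-\theta_m)\ge h(D)$ for every $l$. As $h(0)=0$, the first two sums in \eqref{D} may be extended to all $l$, and the third is empty. Therefore
\[
\dot D\le D_\Omega-Kh(D)\quad\text{almost everywhere on }\{0<D<\pi\}.
\]
For $\alpha\ge\frac12$ the function $h$ decreases on $(0,\pi)$. So under either assumption the right-hand side is negative on $(0,D_1)$ for some $D_1\in(D_0,\pi)$. Also $\dot D=0$ almost everywhere on $\{D=0\}$. Hence $D$ is nonincreasing, and separating variables shows that it vanishes by time $T_c$.

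If $\alpha\ge\frac12$, the integrand in $T_c$ is bounded. If $D_\Omega=0$, we use $h(r)\ge h(D_0)(r/D_0)^{1-2\alpha}$ on $(0,D_0]$, which holds because $\frac{\sin r}r$ decreases. Integration gives the stated bound.
\end{proof}

\begin{remark}
The time $T_c$ is attained for $N=2$ when $\theta_2(0)>\theta_1(0)$ and $\Omega_2\ge\Omega_1$. For identical oscillators and $\alpha\le\frac12$, finite-time synchronization is proved in \cite[Theorems 5.1 and 5.5]{PPS}; see \cite{CHWZ} for a continuum version. For $\alpha>\frac12$ it is obtained in \cite[Remark 5.3]{PPS} only under the assumption that the singular limit is sticky. Theorem \ref{sync} removes that assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, Berlin, 1984.

\bibitem{CHWZ} L. Chen, S.-Y. Ha, X. Wang and V. Zhidkova, \emph{Emergent behaviors of the singular continuum Kuramoto model and its graph limit}, arXiv:2512.06399.

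\bibitem{F} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

\bibitem{G} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem{HHK} S.-Y. Ha, T. Ha and J.-H. Kim, \emph{On the complete synchronization of the Kuramoto phase model}, Physica D \textbf{239} (2010), 1692--1700.

\bibitem{He} D. O. Hebb, \emph{The Organization of Behavior}, Wiley, New York, 1949.

\bibitem{Ku} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, Berlin, 1984.

\bibitem{PPS} J. Park, D. Poyato and J. Soler, \emph{Filippov trajectories and clustering in the Kuramoto model with singular couplings}, J. Eur. Math. Soc. \textbf{23} (2021), 3193--3278; arXiv:1809.04307.

\bibitem{PP} J. Peszek and D. Poyato, \emph{Heterogeneous gradient flows in the topology of fibered optimal transport}, arXiv:2203.08104.

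\bibitem{Po} D. Poyato, \emph{Filippov flows and mean-field limits in the kinetic singular Kuramoto model}, arXiv:1903.01305.

\end{thebibliography}

\end{document}
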